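# K-theory of co-existentially closed continua from three systems of equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eagle and Lau proved that if $X$ is a co-existentially closed continuum, then $K_0(C(X))=\mathbb Z$ and $K_1(C(X))$ is a torsion-free divisible group, which may have arbitrarily large rank. We give a short proof from the definitions. It uses no dimension theory, indecomposable continua, Čech cohomology or ultraproducts. It also shows that every infinite cardinal $\kappa$ occurs as the exact rank for a continuum of weight $\kappa$.

## 1. Introduction

A *continuum* is a nonempty connected compact Hausdorff space, not necessarily metrizable. A continuous surjection $Y\to X$ identifies $C(X)$ with a unital subalgebra of $C(Y)$. A *quantifier-free formula* $\varphi(z,b)$ is a continuous real function of finitely many norms of $*$-polynomials in the tuples $z$ and $b$.

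A continuum $X$ is *co-existentially closed* if, whenever a continuum $Y$ maps onto $X$, the number
$$\inf_{\|z_1\|,\dots,\|z_N\|\le R}\varphi(z,b)$$
is the same in $C(X)$ as in $C(Y)$, for every such $\varphi$, every tuple $b$ from $C(X)$ and every $R\in\mathbb N$. The notion is due to Bankston [1]. This formulation is the one in [6, 7].

Write $\mathbb Q^{(\kappa)}$ for the direct sum of $\kappa$ copies of $\mathbb Q$.

**Theorem.**

**(A)** *If $X$ is a co-existentially closed continuum, then $K_0(C(X))\cong\mathbb Z$, and $K_1(C(X))$ is torsion-free and divisible.*

**(B)** *For every infinite cardinal $\kappa$ there is a co-existentially closed continuum $X$ of weight $\kappa$ with $K_1(C(X))\cong\mathbb Q^{(\kappa)}$.*

### Previous work

Part (A), together with the unboundedness of the rank, is the main theorem of Eagle and Lau [7, Theorem 1.1]. For each infinite $\kappa$ they obtain an example of weight $2^\kappa$ and rank at least $2^\kappa$. They also obtain a metrizable example with $K_1\neq0$.

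Theirs is the only proof I know of. Later work of Lau and Marin-Marquez [15] studies approximate roots over one-dimensional continua using shape theory and braid groups. Its application to co-existentially closed continua still relies on Bankston's theorem that they are one-dimensional [3].

### What is new

The main contribution is the proof. Part (A) follows from one elementary lemma applied to three systems of equations. Part (B) follows by mapping onto a product of solenoids. The table shows what is replaced.

| Step | Ingredients in [7] | Here |
|---|---|---|
| $K_0=\mathbb Z$ | Bankston's dimension theorem [3]; Mardešić's inverse limit theorem [17]; $K$-theory of graphs; continuity of $K_0$ | The system $v^*v=v^*pv=1_k$ |
| Reduction of $K_1$ to scalar functions | The dimension theorem; theorems on stable rank | Polar decomposition of a function, then row reduction |
| Divisibility | Hart's embedding theorem [12]; an axiomatization of approximate algebraic closure; two theorems of Kawamura and Miura [13] | The equation $a^{-1}z^m=1$ |
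| Large rank | Hereditary indecomposability and its axiomatizability; confluent maps [5, 16]; the universal pseudo-solenoid; cohomology of ultracoproducts; cardinalities of regular ultrapowers | The fact that $e^{h/m}\to1$ uniformly |

Part (B) also sharpens the rank statement of [7]. For example, it gives a metrizable continuum with $K_1$ of infinite rank.

We assume only basic general topology, Gelfand duality, functional calculus, and the construction of $K_0$ and $K_1$ as in [19]. Like [7], we need the general existence of existentially closed extensions for (B). Its standard proof is included in the appendix.

### Sources of ideas

Adjoining roots by passing to a space of solutions is classical, as in Cole's construction and [4, 11]. So is trivializing a vector bundle over its frame bundle. Goldbring and Sinclair [10] computed the $K$-theory of C\*-algebras that are existentially closed among all C\*-algebras by transferring approximate relations down from an extension.

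The topological part of Lemma 1 is an easy case of the classical behaviour of components under monotone and open maps. The row reduction is the usual argument for stable rank one; compare [18]. Obstructions to mapping a continuum onto a solenoid go back to Fort [9] and Krasinkiewicz [14].

## 2. Solving equations

In Sections 2 and 3, $X$ is a co-existentially closed continuum, $A=C(X)$, and $A^\times$ is the group of invertible elements of $A$.

Consider a finite system $P_1(z)=\dots=P_r(z)=0$ of $*$-polynomial equations in $z=(z_1,\dots,z_N)$ with coefficients in $A$. Evaluating the coefficients at points of $X$ gives its *solution space*
$$S=\{(x,z)\in X\times\mathbb C^N : P_1(x,z)=\dots=P_r(x,z)=0\},$$
with projection $\pi\colon S\to X$.

**Lemma 1.** *Suppose that $S$ is compact, that $\pi$ is onto, and that $\pi$ either has connected fibres or is a finite covering. Then for each $\varepsilon>0$ there is $z\in A^N$ with $\|P_j(z)\|<\varepsilon$ for all $j$.*

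*Proof.* Let $C\subseteq S$ be nonempty and clopen. Then $\pi(C)$ is closed, by compactness. It is also open. For a covering this is clear. If the fibres are connected, then $C$ is a union of fibres, so $X\setminus\pi(C)=\pi(S\setminus C)$ is closed. Since $X$ is connected, $\pi(C)=X$.

Fix a fibre $F$. It has finitely many components, and it meets every nonempty clopen subset of $S$. So a partition of $S$ into nonempty clopen sets has at most as many members as $F$ has components. Take such a partition with the most members, and let $Y$ be one of them. Then $Y$ is a continuum and $\pi(Y)=X$.

The coordinate functions $z_1,\dots,z_N\in C(Y)$ solve the system exactly. Now apply the definition of co-existential closure to the formula $\max_j\|P_j(z)\|$. ∎

**Proposition 2.**

1. *Every projection $p\in M_n(A)$ is Murray–von Neumann equivalent to an identity matrix $1_k$, or is zero.*
2. *$A^\times$ is dense in $A$.*
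3. *Every $a\in A^\times$ has an $m$-th root in $A^\times$, for every $m\ge1$.*

*Proof.* Each solution space below is closed and has bounded $\mathbb C^N$-coordinates, so it is compact.

(1) The rank $k=\operatorname{Tr}p(x)$ is constant because $X$ is connected. Assume $k\geq1$, and consider the system
$$v^*v=1_k,\qquad v^*pv=1_k$$
in the entries of an $n\times k$ matrix $v$. At a point $x$, it says that the columns of $v$ form an orthonormal basis of the range of $p(x)$. Each fibre is therefore homeomorphic to the connected group $U(k)$.

Lemma 1 gives $v\in M_{n\times k}(A)$ with $\|v^*pv-1_k\|<1$. Put $w=pv(v^*pv)^{-1/2}$. Then $w^*w=1_k$ and $pw=w$. Thus $ww^*$ is a subprojection of $p$ of rank $k$ at every point, so $ww^*=p$.

(2) Given $a\in A$, consider the system
$$z^*z=1,\qquad z|a|=a.$$
The fibre over $x$ is a point if $a(x)\ne0$ and a circle if $a(x)=0$. For $0<\varepsilon<1$, Lemma 1 gives $z\in A$ with $\|z^*z-1\|<\varepsilon$ and $\big\|z|a|-a\big\|<\varepsilon$. The first inequality shows that $z$ is invertible and $\|z\|<2$. Hence $z(|a|+\varepsilon)$ is invertible and lies within $3\varepsilon$ of $a$.

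(3) The solution space of
$$a^{-1}z^m=1$$
is an $m$-sheeted covering of $X$. Lemma 1 gives $z\in A$ with $\|a^{-1}z^m-1\|<1$. Taking the principal logarithm, write $a^{-1}z^m=e^h$ with $h\in A$. Then $a=(ze^{-h/m})^m$. ∎

## 3. Proof of (A)

**The group $K_0$.** By Proposition 2(1), the class $[1]$ generates $K_0(A)$. It has infinite order, because evaluation at a point sends it to $1\in K_0(\mathbb C)=\mathbb Z$. So $K_0(A)\cong\mathbb Z$.

**The group $K_1$.** Recall that $K_1(A)=\varinjlim\pi_0(GL_n(A))$, and that $[u]+[u']=[u\oplus u']=[uu']$ for $u,u'\in GL_n(A)$. We claim that $a\mapsto[a]$ induces an isomorphism
$$A^\times/\exp A\;\cong\;K_1(A).\tag{$*$}$$

We first find the kernel. The path $t\mapsto e^{th}$ shows that $[e^h]=0$. Conversely, suppose $[a]=0$. Then some $a\oplus1_{n-1}$ is joined to $1_n$ by a path in $GL_n(A)$. Taking determinants joins $a$ to $1$ in $A^\times$. The subgroup $\exp A$ contains the open ball of radius $1$ about $1$, so it is open, and hence also closed, in $A^\times$. Thus $a\in\exp A$.

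For surjectivity, let $u\in GL_n(A)$. Since $GL_n(A)$ is open in $M_n(A)$, Proposition 2(2) lets us make the entry $u_{11}$ invertible by moving $u$ along a short segment in $GL_n(A)$. Now clear the rest of the first row and column by elementary operations. These do not change $[u]$, because an elementary matrix $1+cE_{ij}$, with $i\neq j$, is joined to $1$ by the path $1+tcE_{ij}$. Repeating this on the remaining block gives
$$[u]=[\operatorname{diag}(a_1,\dots,a_n)]=[a_1\cdots a_n]$$
with each $a_i\in A^\times$. This proves $(*)$.

Divisibility of $K_1(A)$ follows from $(*)$ and Proposition 2(3). For torsion-freeness, note that for $a,h\in A$ and $m\geq1$,
$$a^m=e^h\quad\Longrightarrow\quad a=c\,e^{h/m}\ \text{ for a constant $c$ with } |c|=1.\tag{$**$}$$
Indeed, $ae^{-h/m}$ maps the connected space $X$ into the finite set of $m$-th roots of unity. Since $c\in\exp A$, we see that $a^m\in\exp A$ implies $a\in\exp A$. By $(*)$, $K_1(A)$ is torsion-free. ∎

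## 4. Proof of (B)

Let $V=\mathbb Q^{(\kappa)}$, and let $\mathbb T$ be the unit circle. For $v\in V$ and $t\in\mathbb R^\kappa$, let $\langle v,t\rangle$ be the finite sum $\sum_\alpha v_\alpha t_\alpha$. Let $Y$ be the closure of the image of the continuous map
$$\mathbb R^\kappa\to\mathbb T^V,\qquad t\mapsto\big(e^{i\langle v,t\rangle}\big)_{v\in V}.$$
Since $\mathbb R^\kappa$ is connected and $|V|=\kappa$, the space $Y$ is a continuum of weight at most $\kappa$. (It is a product of solenoids, but we do not need this.)

Choose a co-existentially closed continuum $X$ of weight at most $\kappa$ and a continuous surjection $X\to Y$; see the appendix. Let $u_v\colon X\to\mathbb T$ be the $v$-th coordinate of this map. By the definition of $Y$,
$$u_{v+w}=u_vu_w,\qquad\text{and}\qquad u_v(X)=\mathbb T\ \text{ for } v\ne0.$$
In particular, $v\mapsto[u_v]$ is a homomorphism $V\to K_1(C(X))$.

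We show that it is injective. Suppose $v\ne0$ and $[u_v]=0$. By $(*)$, $u_v=e^h$ for some $h\in C(X)$. Since $(u_{v/m})^m=e^h$, the implication $(**)$ gives $u_{v/m}=c_me^{h/m}$ with $c_m\in\mathbb T$. Therefore
$$\|u_{v/m}-c_m\|=\|e^{h/m}-1\|\longrightarrow0\qquad(m\to\infty).$$
But $u_{v/m}$ takes the value $-c_m$, so the left side is always $2$. This is a contradiction.

Thus $K_1(C(X))$ has rank at least $\kappa$, which completes the proof of the Eagle–Lau theorem.

For the exact values, recall that the weight $w(X)$ of an infinite compact Hausdorff space equals the density of $C(X)$ [8, Section 1]. The cosets in $(*)$ are disjoint nonempty open subsets of $C(X)$. Hence
$$\kappa\le\operatorname{rank}K_1(C(X))\le|K_1(C(X))|\le w(X)\le\kappa.$$
By (A), $K_1(C(X))$ is a rational vector space, so it is isomorphic to $\mathbb Q^{(\kappa)}$. ∎

## Appendix. Existentially closed extensions

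The following is the usual chain construction of model theory. For continua it is due to Bankston [2].

**Fact.** *Let $\kappa$ be infinite. Every continuum $Y$ of weight at most $\kappa$ is a continuous image of a co-existentially closed continuum of weight at most $\kappa$.*

*Proof.* Call a unital commutative C\*-algebra with connected spectrum a *model*. Continuous Hausdorff images and inverse limits of continua are continua. So unital C\*-subalgebras of models, and completed unions of chains of models, are models. Fix a countable set of quantifier-free formulas that approximates every such formula uniformly on bounded sets.

Let $B$ be a model with a dense subset $D$ of size at most $\kappa$. List all conditions
$$\varphi(z,b)<r,\qquad \|z_1\|,\dots,\|z_N\|\le R,$$
with $\varphi$ in the fixed set, $b$ from $D$, $r\in\mathbb Q$ and $R\in\mathbb N$. There are at most $\kappa$ of them.

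Starting from $B$, go through the list by transfinite recursion, taking completed unions at limit stages. If the current condition has a solution in some model extending the current algebra, pass to the C\*-algebra generated by the current algebra and that solution. The result is a model $B^+\supseteq B$ of density at most $\kappa$. Any listed condition that is solvable in a model extending $B^+$ is already solvable in $B^+$.

Put $B_0=C(Y)$ and $B_{n+1}=B_n^+$, and write the completed union of the $B_n$ as $C(X)$. Then $X$ is a continuum of weight at most $\kappa$ that maps onto $Y$. The equality of infima defining co-existential closure holds for the formulas and parameters listed at every stage. By approximation, it holds for all formulas and parameters. ∎
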